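\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\X}{\mathbb{X}}
\numberwithin{equation}{section}

\begin{document}

\title[Recovering renormalizations of Lorenz maps]{Recovering renormalizations of Lorenz maps from invariant sets -- a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cholewa and Oprocha determined which compositions of basic renormalizations of an expanding Lorenz map can be recovered from the set of points that avoid the renormalization interval. We give a short proof of their theorem, using only monotonicity and the intermediate value theorem. No least periods are computed and no analysis of matching is needed. The same elementary tools also prove their theorems on primary $n(k)$-cycles and on strong transitivity.
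\end{abstract}

\maketitle

\section{Introduction}

A \emph{Lorenz map} on $[a,b]$ with \emph{critical point} $c\in(a,b)$ is a map $f$ of $[a,b]$ into itself such that:
\begin{enumerate}
\item both branches $f|_{[a,c)}$ and $f|_{(c,b]}$ are continuous and strictly increasing;
\item the one-sided limits at $c$ are $f(c_-)=b$ and $f(c_+)=a$.
\end{enumerate}
It is \emph{expanding} if, outside a finite set, $f'$ exists and $\inf f'>1$. Throughout, $f$ denotes an expanding Lorenz map on $[0,1]$. These maps come from the geometric models of the Lorenz attractor \cite{Gu,Wi}, and their renormalizations were studied systematically by Glendinning and Sparrow \cite{GS}.

We write $g=(f^l,f^r)$ if $g$ is a Lorenz map on an interval $[u,v]$, with critical point $c$, given by $f^l$ to the left of $c$ and by $f^r$ to the right. If $l,r>1$ and $[u,v]\neq[0,1]$, then $g$ is a \emph{renormalization} of $f$. Ding \cite{Ding} proposed to describe renormalizations by invariant sets. In one direction, $g$ determines the set
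$$
J_g=\{x\in[0,1]:\Orb(x)\cap(u,v)=\emptyset\},
$$
where $\Orb$ always denotes the forward orbit under $f$. For the other direction, put $N(U)=\min\{k\geq0:c\in f^k(U)\}$ for a nonempty open interval $U$. If a set $E$ has points on both sides of $c$ and $c\notin\overline E$, let
$$
e_-=\sup\big(E\cap[0,c)\big),\qquad e_+=\inf\big(E\cap(c,1]\big),
$$
and let $R_Ef$ be the map on $[f^r(c_+),f^l(c_-)]$ with left branch $f^l$ and right branch $f^r$, where $l=N((e_-,c))$ and $r=N((c,e_+))$.

Cholewa and Oprocha \cite{CO} discovered that the equality $R_{J_g}f=g$, asserted in \cite{Ding}, can fail. Their main theorem decides when it holds for compositions of \emph{basic renormalizations}. For a Lorenz map $h$, these are the Lorenz maps of the form
$$
(h,h^2),\qquad (h^2,h)\qquad\text{or}\qquad(h^2,h^2).
$$
We call the first two forms \emph{trivial}. The interval is not required to shrink, so this word also covers the special trivial renormalizations of \cite{CO}.

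\begin{thm}[{\cite[Theorem~6.1]{CO}}]\label{thm:main}
Let $f_0=f$, let $n\geq1$, and let $f_i$ be a basic renormalization of $f_{i-1}$ for $i=1,\dots,n$. Then $f_i=(f^{l_i},f^{r_i})$ for some positive integers $l_i,r_i$, and the following hold.
\begin{enumerate}
\item If all steps are trivial, then $J_{f_n}\subset\{0,1\}$ and $l_n\neq r_n$.
\item If $f_n=(f_{n-1}^2,f_{n-1}^2)$, then $J_{f_n}$ contains a periodic orbit, $R_{J_{f_n}}f=f_n$ and $l_n=r_n$.
\item If the last nontrivial step has index $j<n$, then $J_{f_n}$ contains a periodic orbit, $R_{J_{f_n}}f=f_j\neq f_n$ and $l_n\neq r_n$.
\end{enumerate}
\end{thm}

Our aim is a simpler proof of Theorem~\ref{thm:main}. The only earlier proof known to us is the original one, and most of it concerns case (2). There a $2$-periodic orbit of $f_{n-1}$ is first located relative to the renormalization interval by a case analysis. Next, $N((e_-,c))$ is identified with the least period of this orbit under $f$. Finally, that period is shown to equal $l_n$ by excluding \emph{matching}, that is, a coincidence $f^i(c_-)=f^i(c_+)$ which could hide a discontinuity of an intermediate iterate.

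We dispense with all three steps. A basic renormalization never hides a discontinuity, and this property passes through the induction together with the exponents. We then find the periodic point inside a full branch of $f_{n-1}^2$, where $N((e_-,c))$ can be read off from its definition. Three ingredients are kept from \cite{CO}: the recursion for the exponents, the idea that trivial steps do not change $J_g$, and the observation that the periodic orbit cannot enter the renormalization interval without producing a fixed point there. Everything we use is proved below.

Two other theorems of \cite{CO} follow from the same tools. A periodic orbit
$$
z_0<\dots<z_{n-k-1}<c<z_{n-k}<\dots<z_{n-1}
$$
is a \emph{primary $n(k)$-cycle} (see \cite{Glen}) if $n$ and $k$ are coprime, $f(z_j)=z_{j+k \bmod n}$ for all $j$, $z_{k-1}\leq f(0)$ and $f(1)\leq z_k$. The continuous extension $\hat f\colon\X\to\X$ and the set $\hat F_g$ are recalled in Section~\ref{sec:pre}.

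\begin{thm}[{\cite[Theorem~3.5]{CO}}]\label{thm:cycle}
Suppose that $f$ has a primary $n(k)$-cycle.
\begin{enumerate}
\item The map $g=(f^n,f^n)$ is a well defined expanding Lorenz map on the interval $[f^{n-1}(0),f^{n-1}(1)]$, and it is a renormalization of $f$.
\item If $(f^l,f^r)$ is a renormalization and $\max\{l,r\}\geq n$, then $n\mid l$ and $n\mid r$.
\item If $f(0)=z_{k-1}$ or $f(1)=z_k$, then $\hat F_g$ is not completely invariant.
\item Otherwise $J_g$ is a proper completely invariant subset of $[0,1]$, for which $e_-=z_{n-k-1}$, $e_+=z_{n-k}$ and $R_{J_g}f=g$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem~4.12]{CO}}]\label{thm:trans}
If $\hat f$ is transitive, then it is strongly transitive: for each nonempty open $U\subset\X$ there is $K$ with $\bigcup_{i=0}^K\hat f^i(U)=\X$.
\end{thm}

Strong transitivity of transitive piecewise monotone maps was obtained earlier by Shultz \cite[Proposition~2.9]{Sh}, who deduced it from a finiteness result of Hofbauer \cite{Hof}. Our proof does not need that result.

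Section~\ref{sec:pre} fixes conventions and contains the one lemma on which all the arguments rest. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Sections~\ref{sec:cycle} and~\ref{sec:trans} treat Theorems~\ref{thm:cycle} and~\ref{thm:trans}, and are not needed for the main theorem.

\section{Preliminaries}\label{sec:pre}

\subsection{Lorenz maps}
As in \cite{Ding}, we leave Lorenz maps undefined at $c$, so an orbit that reaches $c$ ends there. Assigning a value to $f(c)$ would change neither $N(U)$ nor $J_g$. The iterate $f^k$ is defined outside a finite set, and it is continuous and strictly increasing on every interval contained in its domain. We write $f^k(A)$ for the image of the part of $A$ lying in that domain. The phrase ``$f^k$ is defined on $A$'' always refers to all points of $A$.

While the images of an interval avoid $c$, their lengths grow geometrically. Hence $N(U)$ is finite for every nonempty open interval $U$, and
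\begin{equation}\label{eq:N}
N(U)=k\iff f^k\text{ is defined on }U\text{ and }c\in f^k(U).
\end{equation}
Finiteness of $N(U)$ also shows that
\begin{equation}\label{eq:trap}
\text{if $k\geq1$ and $f^k$ is defined on $U$, then }f^k(U)\not\subset U.
\end{equation}
In particular, $f^k$ and $f^{k'}$ with $k<k'$ cannot agree on $U$, since $f^{k'-k}$ would then be the identity on $f^k(U)$.

The following lemma is a standard consequence of \eqref{eq:trap}; a similar argument appears in \cite[Section~3]{Ding}. We will also use its mirror image, for intervals $(c,q)$.

\begin{lem}\label{lem:push}
Let $p<c$ and $k\geq1$. Suppose that $f^k$ is defined on $(p,c)$ and $f^k(p_+)\geq p$. Then $v:=f^k(c_-)>c$, and every $x\in(p,c)$ satisfies
$$
x<f^k(x)<v\qquad\text{and}\qquad\Orb(x)\cap[c,v)\neq\emptyset.
$$
\end{lem}

\begin{proof}
For every $y\in(p,c]$ we have $f^k(y_-)>y$, as otherwise $f^k$ would map $(p,y)$ into itself, contrary to \eqref{eq:trap}. With monotonicity, this gives all the inequalities. If the $f^k$-orbit of $x$ stayed in $(p,c)$, it would increase to a point $y\in(p,c]$ with $f^k(y_-)=y$. So it leaves $(p,c)$, and it can do so only by entering $[c,v)$.
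\end{proof}

\subsection{Renormalization}
Let $h$ be a Lorenz map on $[a,b]$. With our convention, $g=(h^l,h^r)$ means that $g$ is a Lorenz map on some $[u,v]\subset[a,b]$ which agrees with $h^l$ on $(u,c)$ and with $h^r$ on $(c,v)$ wherever these iterates are defined. The values at $u$ and $v$ are one-sided limits, as in \cite{CO}. By the remark after \eqref{eq:trap}, a map $g=(f^l,f^r)$ determines its exponents.

\begin{defn}
A Lorenz map $g=(f^l,f^r)$ on $[u,v]$ is \emph{regular} if $f^l$ is defined on $(u,c)$ and $f^r$ is defined on $(c,v)$.
\end{defn}

The map $f=(f^1,f^1)$ is regular, and $J_f\subset\{0,1\}$. The rest of this section is used only in Sections~\ref{sec:cycle} and~\ref{sec:trans}.

\begin{cor}\label{cor:core}
Let $p<c<q$ and $l,r\geq1$. Suppose that $f^l$ is defined on $(p,c)$, that $f^r$ is defined on $(c,q)$, and that both images lie in $(p,q)$. Then $g=(f^l,f^r)$ is a regular Lorenz map on $[u,v]=[f^r(c_+),f^l(c_-)]\subset[p,q]$, and $J_g\cap(p,q)=\emptyset$.
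\end{cor}

\begin{proof}
By Lemma~\ref{lem:push}, $u<c<v$, the two branches map $(u,c)$ and $(c,v)$ into $(u,v)$, and every orbit starting in $(p,q)$ meets $(u,v)$.
\end{proof}

\subsection{The continuous extension}
Replace each point $x\in(0,1)$ whose orbit reaches $c$ by two points $x_-<x_+$. With the order topology, this gives a compact space $\X$. The set $Y$ of undoubled points of $(0,1)$ is dense in $\X$, and $f|_Y$ extends to a continuous map $\hat f\colon\X\to\X$ with $\hat f(c_-)=1$ and $\hat f(c_+)=0$. This map is \emph{transitive} if the forward images of every nonempty open set have dense union.

For $g=(f^l,f^r)$, the set $\hat F_g$ consists of the points of $\X$ whose $\hat f$-orbit meets $(\hat f^r(c_+),\hat f^l(c_-))$. A nonempty set is \emph{completely invariant} if it equals both its image and its preimage.

\section{Results related to Theorem~\ref{thm:main}}\label{sec:main}

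It is enough to understand a single step.

\begin{lem}\label{lem:step}
Let $h=(f^l,f^r)$ be a regular Lorenz map on $[a,b]$, let $g$ be a basic renormalization of $h$ on $[u,v]$, and put $m=l+r$. Then $g$ is regular, and:
\begin{enumerate}
\item if $g$ is trivial, then $g=(f^l,f^m)$ or $g=(f^m,f^r)$, and $J_g=J_h$;
\item if $g=(h^2,h^2)$, then $g=(f^m,f^m)$, the set $J_g$ contains a periodic orbit, and $R_{J_g}f=g$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the left branch of $g$ is $h^2$. No $x\in(u,c)$ satisfies $h(x)=c$, because $g$ would jump from $b$ to $a$ at $x$. Since $h(c_-)=b$, it follows that $h((u,c))\subset(c,b)$. Thus $h^2=f^r\circ f^l=f^m$ is defined on $(u,c)$. The right branch is symmetric, and a branch equal to $h$ needs no argument. So $g$ is regular, with the stated exponents.

(1): By symmetry we may take $g=(h,h^2)$, so that $v=h(c_-)=b$. By Lemma~\ref{lem:push}, applied to $f^l$ on $(a,c)$, every orbit that meets $(a,b)$ also meets $[c,b)$. As $[c,b)\subset(u,v)\subset(a,b)$, we get $J_g=J_h$.

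(2): Here $h(a)=u<c<v=h(b)$, so there is $s\in(a,c)$ with $h(s)=c$. Then
$$
(s,c)\xrightarrow{\ f^l\ }(c,b)\xrightarrow{\ f^r\ }(a,v)
$$
are increasing homeomorphisms. Since $a<s$ and $v>c$, their composition $f^m$ has a fixed point $p\in(s,c)$. It maps $(p,c)$ onto $(p,v)\ni c$, so $N((p,c))=m$ by \eqref{eq:N}.

By Lemma~\ref{lem:push} on $(u,c)$ and on $(c,v)$, the map $f^m$ has no fixed point in $(u,v)$. But it fixes every point of $\Orb(p)$, and therefore $\Orb(p)\subset J_g$. By Lemma~\ref{lem:push} on $(p,c)$, we have $J_g\cap(p,c)=\emptyset$. Hence $e_-=p$ and $N((e_-,c))=m$. Symmetrically $N((c,e_+))=m$, and so $R_{J_g}f=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By induction, Lemma~\ref{lem:step} applies at every step. It shows that $f_i=(f^{l_i},f^{r_i})$, with $l_i\neq r_i$ exactly when the $i$th step is trivial. In case (1) it gives $J_{f_n}=J_f\subset\{0,1\}$. Case (2) is Lemma~\ref{lem:step}(2). In case (3) it gives $J_{f_n}=J_{f_j}$, so this set contains a periodic orbit and $R_{J_{f_n}}f=f_j$. Finally $f_j\neq f_n$, because $l_j=r_j$ and $l_n\neq r_n$.
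\end{proof}

\begin{cor}[{\cite[Corollary~6.2]{CO}}]
Let a renormalization $g=(f^l,f^r)$ be a composition of basic renormalizations. Then $R_{J_g}f$ is defined and equal to $g$ if and only if $l=r$.
\end{cor}

\begin{proof}
Only case (1) of Theorem~\ref{thm:main} needs a comment. If $R_{J_g}f$ is defined in that case, then $e_-=0\in J_g$. This forces $f(0)=0$, so $N((e_-,c))=1<l$.
\end{proof}

\begin{rem}
The condition on $f'$ was used only to ensure that $N(U)<\infty$. So Theorem~\ref{thm:main} holds for every Lorenz map for which the preimages of $c$ are dense. Also, in Lemma~\ref{lem:step} the regular map $h$ need not be a composition of basic renormalizations.
\end{rem}

\section{Results related to Theorem~\ref{thm:cycle}}\label{sec:cycle}

We use the partition of the interval by the cycle, which serves in \cite[Section~5]{CO} to compute rotation numbers. The argument for part (2) is a rearrangement of the one in \cite{CO}.

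\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Denote the cycle by $O$ and put $p=z_{n-k-1}$, $q=z_{n-k}$. Since $z_0=f(q)>0$ and $z_{n-1}=f(p)<1$, we have
\begin{equation}\label{eq:ends}
z_{k-1}\leq f(0)<f(z_0)=z_k,\qquad z_{k-1}=f(z_{n-1})<f(1)\leq z_k.
\end{equation}
Split $(0,1)\setminus O$ into the sets
$$
I_0=(0,z_0)\cup(z_{n-1},1),\qquad I_j=(z_{j-1},z_j)\quad(0<j<n),
$$
with indices taken modulo $n$. Then
\begin{equation}\label{eq:rot}
f(I_j)\subset I_{j+k}\quad\text{for all }j.
\end{equation}
For $j=0$ this follows from \eqref{eq:ends}, and for the other $j$ from monotonicity of the branches. Since $k$ and $n$ are coprime, these sets are visited in a single cycle of length $n$. Only $I_{n-k}=(p,q)$ contains $c$.

(1): By \eqref{eq:rot}, Corollary~\ref{cor:core} applies with $l=r=n$. So $g=(f^n,f^n)$ is a renormalization on some $[u,v]\subset[p,q]$, and it is expanding by the chain rule. None of $I_k,I_{2k},\dots,I_{(n-2)k}$ is $I_0$ or $I_{n-k}$, so $f^{n-2}$ is defined on $[z_{k-1},z_k]$. By \eqref{eq:ends}, $f^{n-1}$ is then defined at $0$ and $1$, and $u=f^{n-1}(0)$, $v=f^{n-1}(1)$. As $f^n$ fixes $p$ and $q$, we also have
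\begin{equation}\label{eq:branches}
f^n((p,c))=(p,v),\qquad f^n((c,q))=(u,q).
\end{equation}

(2): Let $\tilde g=(f^l,f^r)$ be a renormalization on $[\tilde u,\tilde v]$, not necessarily regular. We claim that
$$
\tilde v\leq q\implies n\mid l\implies\tilde u\geq p\implies n\mid r\implies\tilde v\leq q.
$$
If $\tilde v\leq q$, then $f^l$ sends points just to the left of $c$ into $(p,q)$, so $n\mid l$ by \eqref{eq:rot}. If $n\mid l$ and $\tilde u<p$, then $\tilde g(p)=p$. This is impossible, because $\tilde g(x)-x$ is continuous on $[\tilde u,c)$, is nonnegative at $\tilde u$, and has positive derivative outside a finite set. The other two implications are symmetric.

Suppose that all four conditions fail and, by symmetry, that $r\geq n$. Write $r=sn+i$ with $s\geq1$ and $0<i<n$. By \eqref{eq:branches}, $f^n((c,q))\supset[c,q)$, so $f^{sn}(y)=c$ for some $y\in(c,q)\subset(c,\tilde v)$. Continuity of $\tilde g$ at $y$ gives $f^{i-1}(0)=f^{i-1}(1)$. Applying $f^{n-i}$ yields $u=v$, a contradiction.

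(3): If $f(0)=z_{k-1}$, then $\Orb(0)=\{0\}\cup O$ consists of undoubled points outside $(u,v)$. Thus $c_+\in\hat F_g$, while $\hat f(c_+)=0\notin\hat F_g$. The other case is symmetric.

(4): Now $f(0),f(1)\in I_k$. Together with \eqref{eq:rot}, this shows that $f^{-1}(O)=O=f(O)$, and that every orbit starting outside $O$ meets $(p,q)$. By Corollary~\ref{cor:core}, $J_g=O$. Hence $e_-=p$ and $e_+=q$, and \eqref{eq:N} and \eqref{eq:branches} give $R_{J_g}f=g$.
\end{proof}

\section{Results related to Theorem~\ref{thm:trans}}\label{sec:trans}

For an open set $A\subset(0,1)$, let $A^*$ be the closure of $A\cap Y$ in $\X$. This operation commutes with finite unions, and $A^*$ has nonempty interior when $A\neq\emptyset$. The set $f(A)$ is again an open subset of $(0,1)$, and $f(A\cap Y)=f(A)\cap Y$. By compactness,
\begin{equation}\label{eq:star}
\hat f(A^*)=f(A)^*.
\end{equation}
The use of the central component below is modelled on Ding's construction of $R_Ef$ \cite[Section~3]{Ding}.

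\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Choose a nonempty open interval $A\subset(0,1)$ with $A^*\subset U$. The set $W=\bigcup_{i\geq0}f^i(A)$ is open, contains $c$, and satisfies $f(W)\subset W$. Let $(p,q)$ be its component containing $c$, and put $l=N((p,c))$, $r=N((c,q))$. The intervals $f^l((p,c))$ and $f^r((c,q))$ lie in $W$ and contain $c$, so they lie in $(p,q)$. By Corollary~\ref{cor:core}, $(f^l,f^r)$ is a regular Lorenz map on some $[u,v]\subset[p,q]$. Therefore the open set
$$
V=\bigcup_{0\leq i<\max\{l,r\}}f^i((u,v))
$$
satisfies $f(V)\subset V$. By \eqref{eq:star}, the closed set $V^*$ is forward invariant. It has nonempty interior, so transitivity gives $V^*=\X$.

Let $s=N(A)$. Since $f^s(A)$ is a neighbourhood of $c$, for some $\varepsilon>0$ we have
$$
(u,u+\varepsilon)\subset f^{s+r}(A),\qquad(v-\varepsilon,v)\subset f^{s+l}(A).
$$
The rest of $(u,v)$ is a compact subset of $W$. Hence finitely many of the open sets $f^i(A)$ cover $(u,v)$, and so $V\subset\bigcup_{i=0}^Kf^i(A)$ for some $K$. By \eqref{eq:star},
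$$
\X=V^*\subset\bigcup_{i=0}^K\hat f^i(A^*)\subset\bigcup_{i=0}^K\hat f^i(U),
$$
as required.
\end{proof}

\end{document}
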